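\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\cH{\mathcal H}
\def\bL{\mathbf L}
\def\bR{\mathbf R}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Fourier-Deligne transform and short first rows]{Fourier-Deligne transform for Young diagrams with a short first row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Young diagram $\Lambda$ with $n$ boxes defines an IC sheaf on the space of binary forms of degree $n$. Dobrovolska found its Fourier-Deligne transform when the first row of $\Lambda$ has length at least $\frac{n-1}{2}$. We find it for all the remaining diagrams. It is the IC extension of a variation of Hodge structure on a dense open set, and we determine its rank, Hodge numbers, local monodromy and algebraic monodromy group. This group is always the full symplectic, orthogonal or special orthogonal group. For curves of positive genus we extend Dobrovolska's formula to every proper secant variety, and in degree at least $3g+2$ we show that all the other transforms have full support. As an application we find the monodromy of the Galois closure of a general rational function.
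\end{abstract}

\maketitle

\section{Introduction}

Put $V_n=\Sym^n W$, where $W=\C^2$. Ordering the roots of a binary form gives an $S_n$-covering of the complement of the discriminant in $V_n$. A representation $\rho$ of $S_n$ therefore defines a local system $\mathcal L_\rho$ on this complement, and we write $\bL_\rho$ for its IC extension to $V_n$. We identify irreducible representations with Young diagrams. For a diagram $\Lambda$ with $n$ boxes, $\Lambda_i$ is the length of its $i$-th row, $\Lambda'$ is its transpose, $\lambda$ is the diagram formed by the rows after the first, and $k=|\lambda|=n-\Lambda_1$.

Dobrovolska \cite[Theorem 1.1]{Do} computed the Fourier-Deligne transform $\Phi(\bL_\Lambda)$ when $2\Lambda_1\ge n-1$. In this range a general point of the $k$-th secant variety of the rational normal curve lies in the span of a unique set of $k$ points of the curve. Thus $\lambda$ defines a local system on an open part of the cone over that variety, and $\Phi(\bL_\Lambda)$ is its IC extension $\bR_\lambda$.

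We call $\Lambda$ \emph{short} if $2\Lambda_1\le n-2$. For short diagrams \cite[Corollary 3.9]{Do} says only that $\Phi(\bL_\Lambda)$ is a summand of a certain direct image, and we know of no later work on them. (Ionov \cite{Io} obtained analogous formulas on secant varieties for sheaves on the Hitchin base.) Our main result, Theorem \ref{main}, covers all short diagrams. Theorem \ref{curve} concerns arbitrary curves, and Proposition \ref{prym} is an application.

\subsection*{Main theorem for $\P^1$}
Let $Y_n=\P(W)^n$, and for $f\in V_n^*$ put
$$X_f=\{(l_1,\dots,l_n)\in Y_n \mid f(l_1\cdots l_n)=0\}.$$
Let $U_n\subset V_n^*$ be the dense open set of $f$ for which $X_f$ is a smooth divisor. The groups $\ker(H^{n-1}(X_f)\to H^{n+1}(Y_n))$ form a local system $\cH_n$ on $U_n$ with an action of $S_n$. Then
$$\V_\Lambda=\Hom_{S_n}(\Lambda,\cH_n)$$
is a polarized variation of Hodge structure of weight $n-1$. We put $h_\Lambda(q)=\sum_p \dim\V_\Lambda^{p,n-1-p}q^p$, and $r_\Lambda=h_\Lambda(1)$ is the rank.

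For a partition $\mu$ of $n$, let $Z_\mu\subset\P(V_n)$ be the locus of forms whose roots have multiplicities $\mu$. Let $\Delta_\mu\subset V_n^*$ be the cone over the dual variety of $\overline{Z_\mu}$. By Oeding \cite{Oe}, the divisorial components of $V_n^*-U_n$ are the $\Delta_\mu$ for which $\mu$ has no part equal to $1$. We denote the local monodromy around such a component by $T_\mu$. Finally, $s_\Lambda$ and $e_j$ are the Schur and elementary symmetric functions, $K_{\Lambda\mu}$ are the Kostka numbers, and $[c]=1+q+\dots+q^{c-1}$.

\begin{theorem}\label{main}
Let $\Lambda$ be a Young diagram with $n$ boxes and $2\Lambda_1<n$.

{\rm (a)} The local system $\V_\Lambda$ is nonzero and irreducible, and $\Phi(\bL_\Lambda)$ is its IC extension to $V_n^*$. At every $f\in V_n^*$, the stalk cohomology of $\Phi(\bL_\Lambda)$ in degree $i$ is $\Hom_{S_n}(\Lambda,H^{i+2n}(X_f))$.

{\rm (b)} The Hodge numbers, and so the rank, are given by
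\begin{equation}\label{gf}
\sum_{\Omega}h_\Omega(q)\,s_\Omega=\frac{\sum_{a,c\ge1}q^a[c]\,s_{(a,a,1^c)}}{1-\sum_{j\ge2}q[j-1]\,e_j},
\end{equation}
where $\Omega$ runs over the diagrams of all sizes. The type $(p,n-1-p)$ occurs in $\V_\Lambda$ exactly when $\Lambda_1\le p\le n-1-\Lambda_1$.

{\rm (c)} On $\V_\Lambda$ the operator $T_\mu-1$ has rank $K_{\Lambda'\mu}$. We have $(T_\mu-1)^2=0$ for even $n$ and $T_\mu^2=1$ for odd $n$.

{\rm (d)} If $\Lambda$ is short, the Zariski closure of the monodromy group of $\V_\Lambda$ is
$$G_\Lambda=\begin{cases}
{\rm Sp}_{r_\Lambda}& \text{if $n$ is even},\\
{\rm O}_{r_\Lambda}& \text{if $n$ is odd and $K_{\Lambda'\mu}$ is odd for some $\mu$ with no part $1$},\\
{\rm SO}_{r_\Lambda}&\text{otherwise.}\end{cases}$$
The connected algebraic monodromy group of $\cH_n$ is the product of the identity components $G^0_\Lambda$ over all short $\Lambda$ with $n$ boxes.
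\end{theorem}

Together with \cite[Theorem 1.1]{Do} this describes $\Phi(\bL_\Lambda)$ for every $\Lambda$. It also shows that the hypothesis of that theorem holds exactly when the transform has finite monodromy.

\begin{example}
Substituting $q=1$ and $e_j=z^j$ in \eqref{gf} gives $\sum r_{(1^n)}z^n=z^3/(1-2z)$. So the transform of the square root of the discriminant has rank $2^{n-3}$ for $n\geq 3$. For $n=6$ the short diagrams are $(1^6)$, $(2,1^4)$, $(2^2,1^2)$, $(2^3)$, and the monodromy of $\cH_6$ is Zariski dense in ${\rm Sp}_8\times{\rm Sp}_4\times{\rm Sp}_6\times{\rm Sp}_2$.
\end{example}

The link between $\Phi$ and vanishing cohomology is due to Brylinski \cite{Br}, and it makes (a) formal once $\V_\Lambda\neq0$ is known. Stapledon \cite{Sta} gave a general alternating formula for equivariant Hodge numbers of toric hypersurfaces. What we need from \eqref{gf} is that it has no cancellation. Its denominator is familiar from the enumeration of derangements, see \cite{SW}. The multiplicities in (c) are essentially those in Laumon's characteristic cycles on symmetric powers of curves \cite{La}.

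The main point is (d). For an ordinary Lefschetz pencil one uses that the local monodromies are reflections or transvections \cite[\S5]{De1}, \cite[\S4.4]{De2}. Here $T_\mu-1$ may have large rank for every $\mu$ for which it is nonzero. We instead degenerate $X_f$ to a normal crossing divisor and use induction on $n$.

\subsection*{Main theorem for any curve}
Let $C$ be a smooth projective curve of genus $g\ge1$ with a very ample line bundle $M$ of degree $n$. Put $V=H^0(C,M)$ and $N=\dim V-1$, so that $C\subset\P(V^*)=\P^N$. Using the zeros of a section in place of the roots of a form, we obtain IC sheaves $\bL^C_\Lambda$ on $V$. If $2k\le N$, a general point of $\Sec^k(C)$ lies on only one $k$-secant plane (Lemma \ref{tangent}), so $\bR^C_\lambda$ is defined as before. Let $Y\subset C^n$ be the variety of ordered divisors in $\P(V)$, and let $X_f\subset Y$ be the preimage of the hyperplane $f=0$.

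\begin{theorem}\label{curve}
{\rm (a)} If $2|\lambda|\le N$, then $\Phi(\bL^C_\Lambda)=\bR^C_\lambda$.

{\rm (b)} If $2|\lambda|>N$ and $n\ge3g+2$, then $\Phi(\bL^C_\Lambda)$ has support $V^*$. It is the IC extension of the local system whose fiber at a general $f$ is
$$\Hom_{S_n}(\Lambda,IH^{N-1}(X_f)/IH^{N-1}(Y)).$$
\end{theorem}

In \cite[Theorem 1.3]{Do} the formula in (a) is obtained for $n>2g-2$ and $2|\lambda|\le N+1-g$. Our range includes every secant variety other than $\P^N$. For $g\geq1$ we do not determine the monodromy group in (b), and we do not know whether the bound on $n$ is needed.

\subsection*{Relation with Prym representations}
Landesman, Litt and Sawin \cite{LLS} computed the connected monodromy on the first cohomology of Galois covers of curves of large genus. Theorem \ref{main} gives a result of this kind over a base of genus zero.

\begin{proposition}\label{prym}
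Let $k\ge3$, and let $\Gamma$ vary over the Galois closures of general maps $\P^1\to\P^1$ of degree $k$. The connected algebraic monodromy group of $H^1(\Gamma)$ is
$$\prod_{|\lambda|=k,\ \lambda_1\le k-2}{\rm Sp}\big(\Hom_{S_k}(\lambda,H^1(\Gamma))\big).$$
\end{proposition}

\subsection*{Organization of the paper}
Section 2 collects the properties of $\Phi$ that we use. Theorem \ref{main} is proved in Section 3, Theorem \ref{curve} in Section 4, and Proposition \ref{prym} in Section 5.

\section{Fourier-Deligne transform}

Sheaves have complex coefficients, and functors are derived. For a vector space $V$ we normalize $\Phi$ so that it is an equivalence between the categories of monodromic perverse sheaves on $V$ and $V^*$, see \cite{Br}, \cite{KS}. It exchanges complexes supported at $0$ with constant complexes. It preserves the singular support of a monodromic complex under the identification $T^*V=V\times V^*=T^*V^*$ \cite[Theorem 5.5.5]{KS}.

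Let $S$ be a projective variety, $\E\subset S\times V$ a subbundle, and $\E^\perp\subset S\times V^*$ its annihilator. Write $p,p^\perp$ for the projections of $\E,\E^\perp$ to $S$, and $\pi,\pi^\perp$ for their projections to $V,V^*$. For a constructible complex $K$ on $S$ there is a functorial isomorphism
\begin{equation}\label{bundle}
\Phi(\pi_*p^*K[\rk\E])=\pi^\perp_*(p^{\perp})^*K[\rk\E^\perp],
\end{equation}
see \cite[III.13.3, III.13.4]{KW} and \cite[Lemmas 3.2, 3.3]{Do}.

In the next lemma $V$ is $V_n$ or $H^0(C,M)$. In both cases the zeros of a general element have monodromy group $S_n$ \cite[III.1]{ACGH}. Hence the sheaves $\Phi(\bL_\Lambda)$ are irreducible and pairwise nonisomorphic.

\begin{lemma}\label{finite}
Let $S$ be irreducible, and let $K$ be the IC extension of a local system with finite monodromy on a dense open subset of $S$. Suppose that $\P(\E)\to\P(V)$ is finite and surjective, and that $\pi_*p^*K$ is generically a shift of $\mathcal L_\rho$. Then the right side of \eqref{bundle} is the direct sum of $\Phi(\bL_\rho)$ and a constant complex. In a general stalk, the cohomology of the constant summand is the image of $H^*(S,K[\rk\E^\perp])$.
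\end{lemma}

\begin{proof}
The map $\pi$ is finite over $V-0$. By the decomposition theorem \cite{BBD}, $\pi_*p^*K[\rk\E]$ is the sum of $\bL_\rho$ and a complex supported at $0$. This gives the first claim.

The global cohomology of the right side of \eqref{bundle} is $H^*(S,K[\rk\E^\perp])$. The global cohomology of the constant summand maps onto its stalks. That of a summand $\Phi(\bL_\Lambda)$ maps to the monodromy invariants in a general stalk. These are zero, since $\Phi(\bL_\Lambda)$ is irreducible and not constant.
\end{proof}

If a finite group acts on $(S,\E,K)$ and acts trivially on $V$, this proof applies to each isotypic component.

\section{Proof of the main theorem for $\P^1$}

We write $\Omega\prec_j\Lambda$ if the diagram $\Omega$ is obtained from $\Lambda$ by removing $j$ boxes from distinct rows. Pieri's rule says that $e_js_\Omega=\sum_{\Lambda:\,\Omega\prec_j\Lambda}s_\Lambda$. Thus \eqref{gf} is equivalent to the recursion
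\begin{equation}\label{rec}
h_\Lambda=\tau_\Lambda+\sum_{j\ge2}q[j-1]\sum_{\Omega\prec_j\Lambda}h_\Omega,
\end{equation}
where $\tau_\Lambda=q^a[c]$ if $\Lambda=(a,a,1^c)$ with $a,c\ge1$, and $\tau_\Lambda=0$ otherwise.

\begin{lemma}\label{hodge}
Formula \eqref{gf} holds. For every $\Lambda$, the power $q^p$ occurs in $h_\Lambda$ if and only if $\Lambda_1\le p\le n-1-\Lambda_1$.
\end{lemma}

\begin{proof}
For a smooth projective $S_n$-variety $Z$ put
$$\chi(Z)=\sum_{p,i}(-1)^{p+i}q^p\,{\rm ch}\,H^i(Z,\Omega^p_Z),$$
where ${\rm ch}$ is the Frobenius characteristic. Let $X_n=X_f$ for some $f\in U_n$, so that $X_0$ is empty, and let $L=\O(1,\dots,1)$. The conormal sequence gives, in equivariant $K$-theory with $q$ a formal variable,
$$\sum_p(-q)^p[\Omega^p_{X_n}]=\frac{1-L^{-1}}{1-qL^{-1}}\sum_p(-q)^p[\Omega^p_{Y_n}].$$
The fraction equals $1-(1-q)\sum_{m\ge1}q^{m-1}L^{-m}$.

By the K\"unneth formula, $\bigoplus_{p,i}H^i(Y_n,\Omega^p\otimes L^{-m})$ is the $n$-th tensor power of the superspace $H^1(\P^1,\O(-m))\oplus H^1(\P^1,\Omega^1(-m))$. The first summand is odd of dimension $m-1$ and has $p=0$. The second is even of dimension $m+1$ and has $p=1$. Put $E(t)=\sum_{j\ge0}e_jt^j$. When we sum over $n$ with signs $(-1)^n$, each odd line contributes a factor $E(1)$, and each even line a factor $\sum_a(-q)^as_{(a)}=1/E(q)$. Hence
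\begin{equation}\label{euler}
\sum_{n\ge0}(-1)^n(\chi(Y_n)-\chi(X_n))=(1-q)\sum_{m\ge1}\frac{q^{m-1}E(1)^{m-1}}{E(q)^{m+1}}=\frac1{E(q)Q},
\end{equation}
where $Q=\sum_j\delta_je_j$ and $\delta_j=(q^j-q)/(1-q)$. This $Q$ is the denominator in \eqref{gf}.

By Schur-Weyl duality, $H^*(Y_n)$ consists of one Lefschetz string for each diagram $(a,b)$ of size $n$, in degrees $2b,2b+2,\dots,2a$. By the weak and hard Lefschetz theorems, $H^*(X_n)$ is obtained by deleting the top of each string and adding the vanishing cohomology. So the left side of \eqref{euler} equals $A+\sum h_\Lambda s_\Lambda$, where
$$A=\sum_{a\ge b\ge0}(-1)^{a+b}q^as_{(a,b)}.$$
Therefore $Q\sum h_\Lambda s_\Lambda=1/E(q)-AQ$.

We expand $AQ$ by Pieri's rule. The coefficient of $s_{(a)}$ is $(-q)^a$, and these terms cancel $1/E(q)$. The only other diagrams that can occur are $(a,b,1^c)$ with $a\ge b\ge1$ and $c\ge0$. If $a>b$, the terms $(a,b)$, $(a,b-1)$, $(a-1,b)$, $(a-1,b-1)$ of $A$ contribute
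$$(-1)^{a+b}q^{a-1}(q\delta_c-q\delta_{c+1}-\delta_{c+1}+\delta_{c+2})=0.$$
If $a=b$, the third term is absent, and the coefficient is $q^{a-1}\delta_{c+1}=-q^a[c]$. This proves \eqref{gf}.

We prove the second claim by induction on $n$. Put $m=\Lambda_1$. By \eqref{rec}, $q^m$ divides $h_\Lambda$. By Hodge symmetry, only exponents between $m$ and $n-1-m$ can then occur.

Now suppose $2m<n$. If $\Lambda=(a,a,1^c)$, all these exponents occur in $\tau_\Lambda$. Otherwise $m\ge2$. Let $t$ be the number of rows of length $m$. Remove a box from each of them, and also from the last row if $t=1$. We obtain $\Omega\prec_j\Lambda$ with $j=\max(t,2)$ and $\Omega_1=m-1$. We have $j\le n+1-2m$: this is clear for $j=2$, and for $t\ge3$ we have $n+1-2m\ge(t-2)m+1\ge t$. Thus $2\Omega_1<|\Omega|$. By induction, $q[j-1]h_\Omega$ contains every exponent from $m$ to $n-1-m$.
\end{proof}

In particular $\V_\Lambda=0$ if $2\Lambda_1\ge n$. If $2\Lambda_1=n-1$, then $\V_\Lambda$ has a single Hodge type. Its monodromy then preserves a lattice and a definite form, so it is finite.

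\begin{lemma}\label{ic}
Part {\rm (a)} of Theorem \ref{main} holds. The local systems $\V_\Lambda$ with $2\Lambda_1<n$ are nontrivial and pairwise nonisomorphic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finite} to $S=Y_n$, $K=\C[n]$ and the line bundle $\E$ with fibers $\C\, l_1\cdots l_n$. The fibers of $\pi^\perp$ are the varieties $X_f$. So $\Hom_{S_n}(\Lambda,\pi^\perp_*\C[2n])$ is the sum of $\Phi(\bL_\Lambda)$ and a constant complex. If $2\Lambda_1<n$, then $\Lambda$ has at least three rows and does not occur in $H^*(Y_n)$, so the constant complex is zero. This gives the stalks, and shows that $\Phi(\bL_\Lambda)$ restricts to $\V_\Lambda[n+1]$ on $U_n$. By Lemma \ref{hodge} this restriction is nonzero. The rest follows because the $\Phi(\bL_\Lambda)$ are irreducible, nonconstant and pairwise nonisomorphic.
\end{proof}

\begin{lemma}\label{local}
Part {\rm (c)} of Theorem \ref{main} holds.
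\end{lemma}

\begin{proof}
In an affine coordinate on $\P(W)$, the divisor $X_f$ has equation $F(x)=f(\prod_a(t-x_a))$. Fix $x$, and write $P=\prod_a(t-x_a)=\prod_i(t-z_i)^{\mu_i}$ with distinct $z_i$. Then $x$ is a singular point of $X_f$ if and only if $f$ kills the span $\mathbb T$ of $P$ and the $P/(t-z_i)$. This span is the tangent space to the cone over $Z_\mu$. Hence $V_n^*-U_n=\bigcup_\mu\Delta_\mu$.

The pairs $([P],f)$ with $[P]\in Z_\mu$ and $f(\mathbb T)=0$ form an irreducible variety of dimension $n$. The space $\mathbb T$ consists of the multiples of $\prod(t-z_i)^{\mu_i-1}$ in $V_n$. If some $\mu_i=1$, it does not depend on $z_i$, so $\Delta_\mu$ has codimension at least two.

Suppose that all $\mu_i\ge2$. We have $\partial_a^2F=0$, and $\partial_a\partial_bF=f\big(P/((t-x_a)(t-x_b))\big)$ for $a\ne b$. At a singular point this is zero when $x_a\ne x_b$, by partial fractions. So the Hessian is block diagonal. Its $i$-th block has size $\mu_i$, with zeros on the diagonal and all other entries equal to $c_i=f(P/(t-z_i)^2)$. Since $P/(t-z_i)^2\notin\mathbb T$, all $c_i$ are nonzero for a general pair $([P],f)$. Then $x$ is an ordinary double point. In particular it is an isolated singularity, so $\Delta_\mu$ is a hypersurface.

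By the biduality theorem \cite[Chapter 1]{GKZ}, these hypersurfaces are distinct, and the tangent hyperplane to $\Delta_\mu$ at a general $f$ is $P^\perp$. So $f$ determines $[P]$. The singular locus of $X_f$ is therefore a single $S_n$-orbit of ordinary double points, with stabilizer $S_\mu=\prod S_{\mu_i}$. Moreover, the family over a small disc through $f$ transverse to $\Delta_\mu$ has smooth total space.

By the Picard-Lefschetz formula, $T_\mu$ is the product of the transvections ($n$ even) or reflections ($n$ odd) in mutually orthogonal vanishing cycles. This gives the two identities in (c).

The group $S_\mu$ acts on the top cohomology of a vanishing sphere by the determinant of its action on $T_xY_n$, which is $\sgn$. By Lemma \ref{ic}, the vanishing cycles of $\Phi(\bL_\Lambda)$ on the disc are thus $\Hom_{S_n}(\Lambda,\Ind_{S_\mu}^{S_n}\sgn)$, of dimension $K_{\Lambda'\mu}$. On a general transverse disc $\Phi(\bL_\Lambda)$ is a shift of the IC extension of $\V_\Lambda$, so this dimension equals $\rk(T_\mu-1)$.
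\end{proof}

Let $G$ be the Zariski closure of the monodromy group of $\cH_n$, and $G^0$ its identity component. Since $V_n^*$ is simply connected, the conjugates of the $T_\mu$ generate the monodromy group.

\begin{lemma}\label{connected}
For short $\Lambda$ with $n$ boxes, the representations $\V_\Lambda$ of $G^0$ are irreducible and pairwise nonisomorphic.
\end{lemma}

\begin{proof}
For even $n$ the $T_\mu$ are unipotent, so $G=G^0$ and Lemma \ref{ic} applies.

Let $n=2p+1$, and let $\Lambda,\Omega$ be short. Let $\mathcal I\subset\Hom(\V_\Lambda,\V_\Omega)$ be the local system of $G^0$-invariants. The restrictions of $\V_\Lambda$ and $\V_\Omega$ to $G^0$ are semisimple by Clifford's theorem. By Lemma \ref{ic}, it therefore suffices to show that $\mathcal I$ is trivial.

It becomes trivial on a connected finite covering $U'\to U_n$. By the theorem of the fixed part \cite[(7.22)]{Sch}, the Hodge components of a global flat section on $U'$ are flat. Hence $\mathcal I=\bigoplus_i\mathcal I^{i,-i}$ as local systems. Suppose $\mathcal I^{i,-i}\ne0$. By irreducibility, its elements have no common kernel on $\V_\Lambda$, and their images span $\V_\Omega$. So the set of Hodge types of $\V_\Omega$ is that of $\V_\Lambda$ translated by $(i,-i)$. Both sets are symmetric about $(p,p)$, so $i=0$. Thus $\mathcal I$ has type $(0,0)$.

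Suppose that $T=T_\mu$ acts nontrivially on $\mathcal I$. Since $T^2=1$, there is a flat section $u\ne0$ of $\mathcal I$ on $U'$ with $Tu=-uT$. Take the disc from Lemma \ref{local} and pass to its double cover. There $\cH_n$ has trivial monodromy, so it extends over the center as a variation of Hodge structure \cite[(4.11)]{Sch}. The central fiber is the limit Hodge structure, and $T$ is an automorphism of it.

The restriction from the limit to the cohomology of the Milnor fibers is a morphism of mixed Hodge structures \cite{Ste}. It is injective on the $(-1)$-eigenspace of $T$, and each double point contributes a one-dimensional summand to its target. So this eigenspace has type $(p,p)$. On every other Hodge component of the central fiber we have $T=1$, and therefore $u=0$.

The ranks of $u$ on the Hodge components are lower semicontinuous and have constant sum. They are thus constant, both on the double cover of the disc and on $U'$. So the image of $u$ has type $(p,p)$ everywhere on $U'$. The images of the monodromy translates of $u$ span a nonzero local subsystem of $\V_\Omega$ of type $(p,p)$. This is impossible, since $\V_\Omega$ is irreducible and has at least three Hodge types by Lemma \ref{hodge}.
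\end{proof}

We next lift the recursion \eqref{rec} to local systems. Fix a nonzero $l_0\in W$, and define $\theta_j:V_n^*\to V_{n-j}^*$ by $(\theta_jf)(P)=f(l_0^jP)$. Let $f_0$ span the kernel of $\theta_1$.

\begin{lemma}\label{degenerate}
There are a dense Zariski open set $B\subset V_n^*$ and a continuous map $\sigma:B\to U_n$ such that the semisimplification of $\sigma^*\V_\Lambda$ is the direct sum of a trivial local system and
$$\bigoplus_{j\ge2}\ \bigoplus_{\Omega\prec_j\Lambda}(\theta_j^*\V_\Omega)^{\oplus(j-1)}.$$
\end{lemma}

\begin{proof}
The divisor $X_{f_0}$ has normal crossings, with components $N_a=\{l_a=l_0\}$. For a set $J\subset\{1,\dots,n\}$ of size $j$ put $N_J=\bigcap_{a\in J}N_a$. Then $N_J\cap X_f=X_{\theta_jf}$.

Choose a nonzero polynomial $d$ vanishing on $V_n^*-U_n$, and write $d(f_0-\epsilon f)=\epsilon^md_1(\epsilon,f)$ with $d_1(0,f)\not\equiv0$. Let $B$ be the set of $f$ such that $d_1(0,f)\ne0$ and $\theta_jf\in U_{n-j}$ for $0\le j\le n$. Put $\sigma(f)=f_0-\epsilon(f)f$ for a sufficiently small positive continuous function $\epsilon(f)$.

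Consider the family $X_{f_0-\epsilon f}$ over $B\times\C$. Let $\Psi$ be the nearby cycles of its constant sheaf with respect to $\epsilon$. This is an $S_n$-equivariant complex on $X_{f_0}\times B$. By proper base change, its direct image to $B$ computes $H^*(X_{\sigma(f)})$.

Put $\mathcal A=\bigoplus_a\C_{N_a\times B}$. It contains the constant sheaf $\C$ of $X_{f_0}\times B$ diagonally. Let $X'=\{(x,f)\in X_{f_0}\times B\mid x\in X_f\}$. Outside $X'$ the total space is smooth and $\epsilon=0$ is a reduced normal crossing divisor. The Milnor fibers there are homotopy equivalent to tori, and the $i$-th cohomology sheaf of $\Psi$ is canonically $\bigwedge^i(\mathcal A/\C)$.

Near a point of $X'$ the total space has equation $\prod_{a\in J}x_a=\epsilon y$. Here $y$ and the $x_a$ are part of a coordinate system on $Y_n\times B$, because $X_{\theta_jf}$ is smooth. The maps $(x_a,y)\mapsto(tx_a,t^{|J|}y)$, $0\le t\le1$, show that the Milnor fiber is contractible. So $\Psi|_{X'}=\C$.

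We now compute in the Grothendieck group of equivariant constructible sheaves. From $\bigwedge^j\mathcal A=\bigwedge^j(\mathcal A/\C)+\bigwedge^{j-1}(\mathcal A/\C)$ we get
$$\sum_{i\ge0}(-1)^i{\textstyle\bigwedge^i}(\mathcal A/\C)=\sum_{j\ge1}(-1)^{j-1}j{\textstyle\bigwedge^j}\mathcal A,\qquad \C=\sum_{j\ge1}(-1)^{j-1}{\textstyle\bigwedge^j}\mathcal A.$$
It follows that
$$\Psi=\sum_{j\ge1}(-1)^{j-1}j{\textstyle\bigwedge^j}\mathcal A+\sum_{j\ge2}(-1)^j(j-1){\textstyle\bigwedge^j}\mathcal A|_{X'}.$$
Here $\bigwedge^j\mathcal A=\bigoplus_{|J|=j}\C_{N_J\times B}\otimes\det\C^J$. The direct image of the first sum to $B$ is constant. The cohomology of a smooth $X_f$ is constant apart from its vanishing part. So modulo constant sheaves we obtain
$$\sigma^*\cH_n=\sum_{j\ge2}(j-1)\Ind_{S_j\times S_{n-j}}^{S_n}(\sgn\boxtimes\,\theta_j^*\cH_{n-j}).$$
Take the $\Lambda$-component and apply Pieri's rule. The nonzero $\theta_j^*\V_\Omega$ are irreducible and nontrivial, because a surjective linear map induces surjections on the fundamental groups of dense Zariski open sets.
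\end{proof}

For a vector space $H$ with a nondegenerate symmetric or alternating form, let $\s(H)$ be the Lie algebra of its isometry group. The next lemma is of a standard kind, compare \cite[5.11]{De1} and \cite[Chapter 1]{Ka}.

\begin{lemma}\label{lie}
Let $\g\subset\s(H)$ be the Lie algebra of an algebraic group of isometries, and suppose that $\g$ acts irreducibly on $H$. Then $\g=\s(H)$ in each of the following cases.

{\rm (a)} $\g\supset\s(A)$ for a nondegenerate subspace $A$, of dimension at least $2$ in the alternating case and at least $3$ in the symmetric case.

{\rm (b)} The group contains an element $T$ with $\rk(T-1)=1$.
\end{lemma}

\begin{proof}
(a) We have $\s(H)=\s(A)\oplus(A\otimes A^\perp)\oplus\s(A^\perp)$, and $A$ is a nontrivial irreducible $\s(A)$-module. Hence $\g=\s(A)\oplus(A\otimes A_1)\oplus\mathfrak b$, with $A_1\subset A^\perp$ and with $\mathfrak b\subset\s(A^\perp)$ preserving $A_1$. The subspace $A\oplus A_1$ is $\g$-stable, so $A_1=A^\perp$. The brackets of elements of $A\otimes A^\perp$ then give all of $\s(A^\perp)$ modulo $\s(A)$.

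(b) In the symmetric case $T$ is the reflection in a nondegenerate line $A$. Decomposing $\g$ under ${\rm Ad}\,T$ gives $\g=(A\otimes A_1)\oplus\mathfrak b$, and we conclude as in (a). In the alternating case $T$ is a transvection along a vector $v$. By irreducibility, some conjugate of $T$ is a transvection along a vector $w$ with $\langle v,w\rangle\ne0$. The logarithms of these two elements generate $\s(\C v+\C w)$, so (a) applies.
\end{proof}

We also need to exclude the exceptional behavior of $\mathfrak{so}_4$ and $\mathfrak{so}_8$.

\begin{lemma}\label{rank}
If $n\ge7$ is odd and $\Lambda$ is short, then $r_\Lambda\ge10$, except that $r_{(3^3)}=6$.
\end{lemma}

\begin{proof}
We use \eqref{rec} at $q=1$. For $n\le5$ the nonzero ranks are $1,2,4,1,2$, for the diagrams $(1^3)$, $(1^4)$, $(1^5)$, $(2,1^3)$, $(2^2,1)$. The short diagrams of size $7$ are $(1^7)$, $(2,1^5)$, $(2^2,1^3)$, $(2^3,1)$, with ranks $16,12,17,10$. Also $r_{(2^3)}=r_{(3,2,2)}=2$, so $r_{(3^3)}=r_{(3,2,2)}+2r_{(2^3)}=6$.

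Let $n\ge9$ and $\Lambda\ne(3^3)$. Then some $\Omega\prec_2\Lambda$ is short. Indeed, if $\Lambda_1>\Lambda_3$, we can take $\Omega_1=\Lambda_1-1$. If $\Lambda_1=\Lambda_3$, then $3\Lambda_1\le n$, which under our assumptions gives $2\Lambda_1\le n-4$, and any $\Omega$ will do. By induction $r_\Lambda\ge r_\Omega\ge10$, unless $\Omega=(3^3)$. In that case $(3,3,2)\prec_3\Lambda$, and $r_\Lambda\ge6+2r_{(3,3,2)}\ge10$ by Lemma \ref{hodge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a), (b), (c) are Lemmas \ref{ic}, \ref{hodge}, \ref{local}. For any $\Lambda$, let $\g_\Lambda$ be the Lie algebra of the algebraic monodromy group of $\V_\Lambda$. It is zero unless $\Lambda$ is short. We prove by induction on $n$ that
\begin{equation}\label{product}
{\rm Lie}\,G=\bigoplus_{\Lambda\ \rm short}\s(\V_\Lambda).
\end{equation}
This implies (d), since for odd $n$ the determinant of $T_\mu$ on $\V_\Lambda$ is $(-1)^{K_{\Lambda'\mu}}$. For $n\le3$ there are no short diagrams.

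\smallskip
\emph{Step 1: $\g_\Lambda=\s(\V_\Lambda)$ for short $\Lambda$.}
By Lemma \ref{connected}, $\g_\Lambda$ acts irreducibly. If $\Lambda_1=\Lambda_2$, then $\mu=\Lambda'$ has no part $1$ and $K_{\Lambda'\mu}=1$. So Lemma \ref{lie}(b) applies.

Suppose $\Lambda_1>\Lambda_2$. Removing a box from the first row and one from the last row gives a short $\Omega\prec_2\Lambda$. By induction $\g_\Omega=\s(\V_\Omega)$. By Lemma \ref{hodge}, $r_\Omega\ge2$, and $r_\Omega\geq 3$ if $n$ is odd, so $\g_\Omega$ is semisimple. In Lemma \ref{degenerate} the constituent $\theta_2^*\V_\Omega$ occurs exactly once. Let $\Theta$ run over the other diagrams that occur there.

All these constituents are pulled back from $B'=\theta_2(B)\subset V_{n-2}^*$, and $\pi_1(B)\to\pi_1(B')$ is onto. We claim that no irreducible constituent $\mathcal F$ of the adjoint representation of $\pi_1(B')$ on $\g_\Omega$ occurs in any $\g_\Theta$. Note that $G_\Omega^0$ acts nontrivially on $\mathcal F$.

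If $|\Theta|=n-2$, the claim follows from \eqref{product} for $n-2$, since the factor $G^0_\Omega$ acts trivially on $\g_\Theta$. Suppose that $\mathcal F$ occurs in $\g_\Theta$ with $|\Theta|<n-2$. Then $\mathcal F$ is pulled back along the projection $V_{n-2}^*\to V_{n-3}^*$. Consider the union of the divisors in $V_{n-2}^*$ around which $\mathcal F$ has nontrivial monodromy. It is stable under translation by the kernel of this projection. It is also stable under ${\rm SL}(W)$, being a union of divisors $\Delta_\mu$. Since $V_{n-2}^*$ is an irreducible ${\rm SL}(W)$-module, this union is stable under all translations, so it is empty. Then $\mathcal F$ is trivial, a contradiction.

Let $\mathfrak h\subset\g_\Omega\oplus\bigoplus_\Theta\g_\Theta$ be the Lie algebra of the algebraic monodromy group of the semisimplification of $\sigma^*\V_\Lambda$. It projects onto $\g_\Omega$, so $\g_\Omega/(\mathfrak h\cap\g_\Omega)$ is a subquotient of $\bigoplus\g_\Theta$. By the claim, $\mathfrak h\supset\g_\Omega$.

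Now $\mathfrak h$ is a quotient of the monodromy Lie algebra of $\sigma^*\V_\Lambda$, which is a subalgebra of $\g_\Lambda$. By Levi's theorem, $\g_\Omega$ lifts to this subalgebra. Under the lifted algebra, the fiber of $\V_\Lambda$ is the direct sum of one copy $A$ of the standard representation and a trivial representation. These summands are orthogonal, so $A$ is nondegenerate. The lifted algebra lies in $\s(A)$ and has the same dimension. Hence $\g_\Lambda\supset\s(A)$, and Lemma \ref{lie}(a) applies.

\smallskip
\emph{Step 2: independence.}
This is the Goursat-Kolchin-Ribet argument \cite[1.8]{Ka}. For $n\le5$ there is at most one short diagram, so let $n\ge6$. By Step 1 and Lemma \ref{rank}, the algebras $\g_\Lambda$ for short $\Lambda$ are either all symplectic, or all of the form $\mathfrak{so}_r$ with $r=6$ or $r\ge10$. So they are simple, and any isomorphism between two of them identifies their standard representations.

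For $\Lambda\ne\Omega$, the image of ${\rm Lie}\,G$ in $\g_\Lambda\oplus\g_\Omega$ is either the whole sum or the graph of an isomorphism. Lemma \ref{connected} excludes a graph. A subalgebra of a sum of simple Lie algebras which projects onto each pair of summands is the whole sum. This proves \eqref{product}.
\end{proof}

\section{Main theorem for any curve}

For an effective divisor $D$ write $V(-D)=H^0(C,M(-D))$. A section $s\in V$ has \emph{type} $\mu$ if its divisor is $\sum\mu_iz_i$ with distinct $z_i$. In that case we put $E_s=\sum(\mu_i-1)z_i$. Differentiating a local factorization shows that the tangent space at $s$ to a smooth family of sections of constant type lies in $V(-E_s)$.

For $\ell\le n$, let $\mu(\ell)$ be the partition of $n$ into $\ell$ parts that differ by at most one. Every partition with at most $\ell$ parts dominates it. Hence $K_{\Lambda'\mu(\ell)}\ne0$ whenever $\Lambda_1\le\ell$.

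\begin{lemma}\label{ss}
Suppose that $s$ has type $\mu$, that $E_s$ imposes independent conditions on $V$, and that $K_{\Lambda'\mu}\ne0$. Then the locus of sections of type $\mu$ is smooth at $s$, with tangent space $V(-E_s)$. The support of $\Phi(\bL^C_\Lambda)$ contains $V(-E_s)^\perp$.
\end{lemma}

\begin{proof}
Let $\mathfrak t$ be the sum of the reflection representations of the $S_{\mu_i}$, and $\nu:\mathfrak t\to\mathfrak t/S_\mu$ the quotient map. For a section near $s$, take its zeros near $z_i$ in a local coordinate and subtract their mean. This defines a map from a neighborhood of $s$ to $\mathfrak t/S_\mu$. By Weierstrass preparation, its differential at $s$ is, up to isomorphism, restriction to $E_s$. So it is a submersion, which gives the first claim.

Near $s$, the sheaf $\bL^C_\Lambda$ is a shift of the pullback of $\Hom_{S_\mu}(\Lambda,\nu_*\C)$. A general linear combination of the basic invariants has a nondegenerate critical point at $0\in\mathfrak t$. The vanishing cycles of $\Hom_{S_\mu}(\Lambda,\nu_*\C)$ at $0$ for this function are therefore $\Hom_{S_\mu}(\Lambda,\sgn)\ne0$. Thus its singular support contains the whole cotangent space at $0$. So the singular support of $\bL^C_\Lambda$ contains $\{s\}\times V(-E_s)^\perp$, and the second claim follows because $\Phi$ preserves singular supports.
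\end{proof}

The next lemma is the known fact that curves are not weakly defective, see \cite{CC}. We include a proof.

\begin{lemma}\label{tangent}
Let $1\le k\le N/2$, and let $D\in C^{(k)}$ and $s\in V(-2D)$ be general. Then $E_s=D$. A general point of $\Sec^k(C)$ lies on only one $k$-secant plane.
\end{lemma}

\begin{proof}
In characteristic zero, $\dim V(-2D)=N+1-2k$. So the sections $s$ form an irreducible family of dimension $N+1-k=\dim V(-D)$. Its tangent space at $s$ lies in $V(-E_s)\subset V(-D)$, and hence these two spaces are equal. By the general position theorem \cite[III.1]{ACGH}, a general hyperplane section is reduced and any $N$ of its points are independent. As $D$ is part of such a section and $k<N$, the span of $D$ meets $C$ in the scheme $D$. Thus $E_s=D$.

By Terracini's lemma, the tangent space to the cone over $\Sec^k(C)$ at a general point of the span of $D$ is $V(-2D)^\perp$. If this point also lies in the span of $D'$, then $V(-2D')=V(-2D)$. The first claim now gives $D'=D$.
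\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
The case $k=0$ is clear. For $1\le k\le N$, let $S$ be the closure of the graph of the rational map from $C^{(k)}$ to a Grassmannian given by $D\mapsto V(-D)$. Let $\E\subset S\times V$ be the tautological bundle. Let $K$ be the IC extension to $S$ of the local system defined by $\lambda$. The map $\pi$ is generically finite, and $\pi_*p^*K$ is generically a shift of $\mathcal L_\rho$, where $\rho=\Ind_{S_k\times S_{n-k}}^{S_n}(\lambda\boxtimes1)$. As in \cite{Do}, Pieri's rule shows that $\rho$ is the sum of $\Lambda$ and of diagrams with a longer first row.

(a) By the decomposition theorem and \eqref{bundle}, $\Phi(\bL^C_\Lambda)$ is a summand of $\pi^\perp_*(p^\perp)^*K[k]$. By Lemma \ref{tangent}, $\pi^\perp$ is birational onto the cone over $\Sec^k(C)$. So $\bR^C_\lambda$ is the only irreducible summand whose support is this whole cone. The sections in Lemma \ref{tangent} have type $\mu(n-k)$. By Lemma \ref{ss}, the support of $\Phi(\bL^C_\Lambda)$ contains $V(-D)^\perp$ for general $D$, so it is the whole cone.

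(b) Here $N=n-g$. It suffices to show that the support is $V^*$. The description of the local system then follows from Lemma \ref{finite}, applied to the IC sheaf of $Y$ and the pullback of the tautological line bundle of $\P(V)$.

First let $2k=N+1$. Then $n-k>2g-2$, so $S=C^{(k)}$ and Lemma \ref{finite} applies. By Terracini's lemma, $\pi^\perp$ is dominant and generically finite. Its degree is greater than one, because $C^{(k)}$ is not unirational. The generic local system of $\pi^\perp_*(p^\perp)^*K$ thus has rank greater than $\dim\lambda$, while its invariants have dimension at most $\dim\lambda$. So it is not constant. By (a), the other diagrams in $\rho$ contribute nothing to it. Hence $\Phi(\bL^C_\Lambda)$ has support $V^*$.

Now let $2k\ge N+2$. Let $\ell$ be either $\lfloor\frac{n+g}2\rfloor$ or $\lfloor\frac{n+g}2\rfloor-1$, and put $\mu=\mu(\ell)$. Then $\ell\ge\Lambda_1$ and $\ell\ge2g$. The partition $\mu$ has at most $g$ parts equal to $1$ and at least $g$ larger parts.

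For $z\in C^\ell$ put $R=\sum_{\mu_i=1}z_i$. We can choose $R$ with $h^0(R)=1$. We can then choose the other points so that $\sum\mu_iz_i\in|M|$, since there are at least $g$ of them. Take an irreducible component of $\{z\in C^\ell\mid\sum\mu_iz_i\in|M|\}$ through this point, and let $Z\subset\P(V)$ be its image. We have $\dim Z\ge\ell-g$, and $h^0(R)=1$ at a general point of the component.

Let $[s]\in Z$ be general, and let $D$ be its reduced divisor of zeros. Then
$$h^0(D)=\dim V(-E_s)\ge\dim Z+1\ge\ell-g+1>g.$$
So $D$ is nonspecial. Since $\deg D\le\ell$, Riemann-Roch gives $\deg D=\ell$ and $\dim Z=\ell-g$. Thus $s$ has type $\mu$, and $E_s$ imposes independent conditions. By Lemma \ref{ss}, the support of $\Phi(\bL^C_\Lambda)$ contains the cone over the dual variety $Z^\vee$.

We claim that $Z^\vee$ is a hypersurface. By biduality, a general tangent hyperplane touches $Z$ along a linear space of dimension $N-1-\dim Z^\vee$ through a general point of $Z$. By Bertini's theorem, the moving part of a general member of this linear system is reduced and disjoint from the fixed part. So it is contained in $R$. As $h^0(R)=1$, the linear system is a point, which proves the claim.

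The two values of $\ell$ give varieties $Z$ of different dimensions, so their duals are distinct hypersurfaces. The support of $\Phi(\bL^C_\Lambda)$ is irreducible and contains both cones. Hence it is $V^*$.
\end{proof}

\section{Relation with Prym representations}

\begin{proof}[Proof of Proposition \ref{prym}]
Put $n=2k-2$. If $P_1,P_2\in V_k$ are coprime, then $\Sym W/(P_1,P_2)$ is Gorenstein with socle in degree $n$. So there is a unique $[f]\in\P(V_n^*)$ killing $P_1V_{k-2}+P_2V_{k-2}$, and the pencil is recovered from it as $\{P\in V_k\mid f(PV_{k-2})=0\}$. The Grassmannian of pencils has dimension $n$, so this identifies it birationally with $\P(V_n^*)$.

Apply Lemma \ref{finite} to $S=Y_k$, $K=\C[k]$ and the bundle $\E$ with fibers $l_1\cdots l_kV_{k-2}\subset V_n$. The fiber of $\pi^\perp$ over a general $f$ is the preimage in $Y_k$ of the corresponding line in $\P(V_k)$. This is the Galois closure $\Gamma$ of $P_1/P_2$. The $\lambda$-component of $\pi_*p^*K$ corresponds to $\Ind_{S_k\times S_{k-2}}^{S_n}(\lambda\boxtimes1)$. By Pieri's rule, this representation has a constituent with first row shorter than $n/2$ only if $\lambda_1\le k-2$. That constituent is then $(k-2,\lambda)$, with multiplicity one. Since $H^1(Y_k)=0$, we obtain
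$$H^1(\Gamma)=\bigoplus_{|\lambda|=k,\ \lambda_1\le k-2}\lambda\otimes\V_{(k-2,\lambda)}$$
as local systems on a dense open subset of $V_n^*$. The diagrams $(k-2,\lambda)$ are short, so Theorem \ref{main}(d) completes the proof.
\end{proof}

\end{document}
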